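\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\re}{Re}

\title{Topological rigidity of small copies in polynomial connectedness loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f_0$ be a primitive polynomial of degree $d\ge3$ with simple critical points, one of which is periodic and directly captures all the others. Straightening is a bijection from the set $\mathcal C(\lambda_{f_0})$ of tunings of $f_0$ onto a model that depends only on $d$, and this bijection is known to be discontinuous. We show that there is no homeomorphism at all between $\mathcal C(\lambda_{f_0})$ and the model, and that the period of $f_0$ is a topological invariant of $\mathcal C(\lambda_{f_0})$. For cubic polynomials, the topological space $\mathcal C(\lambda_{f_0})$ determines $f_0$ up to affine and complex conjugation.
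\end{abstract}

\maketitle

\section{Introduction}
Douady and Hubbard~\cite{DH2} explained the self-similarity of the Mandelbrot set $\M$ by two mutually inverse operations, straightening and tuning. In the quadratic family both are continuous, so the small copies of $\M$ are homeomorphic to $\M$.

Let $\mathcal P_d$ be the space of monic centered polynomials of degree $d$, and let $\mathcal C_d$ be its connectedness locus. For $f_0\in\mathcal C_d$ with rational lamination $\lambda_{f_0}$, put
\[\mathcal C(\lambda_{f_0})=\{f\in\mathcal C_d\mid \lambda_f\supset\lambda_{f_0}\}.\]
Suppose that $f_0$ is hyperbolic, postcritically finite and \emph{primitive}, that is, its bounded Fatou components have disjoint closures. Inou and Kiwi~\cite{IK} proved that $\mathcal C(\lambda_{f_0})$ is compact and that straightening maps it injectively into a model connectedness locus. Shen and Wang~\cite{SW} proved surjectivity. Wang~\cite{W} obtained a bijection for a class of non-hyperbolic $f_0$, and a homeomorphism when the model is $\M$. On the other hand, Inou~\cite{In2} showed that straightening is discontinuous as soon as two critical orbits of a hyperbolic $f_0$ meet.

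Inou's theorem concerns one particular map. It leaves open whether these small copies are homeomorphic to their models by some other map, and so whether the self-similarity of $\M$ survives in a topological form. We answer this question for captures.

We say that $f_0\in\mathcal C_d$, $d\ge3$, is of \emph{simple capture type with period $m$} if its critical points are simple, one of them has period $m$, and each of the other $d-2$ lands on that one without first meeting another critical point. For $d=3$ this is the capture type of~\cite{Mi1}. Write $K_c$ and $J_c$ for the filled Julia set and the Julia set of $P_c(z)=z^2+c$. The model for such an $f_0$ is $\K_{d-2}$, where
\[\K_k=\{(c,z_1,\dots,z_k)\mid c\in\M,\ z_1,\dots,z_k\in K_c\}.\]
The local topology of $\K_1$ is studied in~\cite{Mi3,WY}. Our main result is the following.

\begin{ThmA}
Let $d\ge3$, and let $f_0,f_1\in\mathcal C_d$ be primitive polynomials of simple capture type. Then $\mathcal C(\lambda_{f_0})$ is not homeomorphic to $\K_{d-2}$. If $f_0$ and $f_1$ have different periods, then $\mathcal C(\lambda_{f_0})$ is not homeomorphic to $\mathcal C(\lambda_{f_1})$. In particular, $\mathcal C_d$ contains infinitely many pairwise non-homeomorphic small copies with the same model.
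\end{ThmA}

We deduce this from a statement about \emph{capture copies} in arbitrary families of rational maps (Definition~\ref{def:copy}). Both $\mathcal C(\lambda_{f_0})$ and the model are examples.

\begin{ThmB}
Let $X$ and $X'$ be capture copies of periods $m$ and $m'$ in families $(f_x)$ and $(f'_x)$ of rational maps of degrees $d$ and $d'$. Suppose that $X$ and $X'$ are homeomorphic. Then, after replacing $X'$ by its complex conjugate if necessary, there are $x_*\in X$ and $x'_*\in X'$ such that $f_{x_*}^{2m}$ and $(f'_{x'_*})^{2m'}$ have conformally conjugate quadratic-like restrictions. Consequently $d^{m}=(d')^{m'}$.
\end{ThmB}

Nothing is assumed about the homeomorphism, and the main work is to show that it has to respect the dynamics. We first recognize, from the topology of $X$ alone, the fibers over the parabolic parameters of the period two component of $\M$, together with their rotation numbers. The homeomorphism then induces a single map of the circle that respects the laminations of all the rabbits. Such a map is the identity or the half turn. This determines the homeomorphism on small Julia sets in infinitely many fibers. Finally we let these fibers converge to the one over $c=-5/4$. Parabolic implosion shows that a certain conjugacy of Julia sets preserves the lengths of horizontal chords in Fatou coordinates, and this forces multipliers to agree in modulus.

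The use of parabolic implosion against the continuity of straightening goes back to Douady and Hubbard~\cite{DH2}. The passage from multipliers to a conformal conjugacy, and from there to a comparison of degrees, is Inou's~\cite{In1,In2}. Related results on the discontinuity of natural maps are due to Inou and Mukherjee~\cite{IM} for the Tricorn, and to Kerckhoff and Thurston~\cite{KT} for Bers slices.

In degree three, Theorem~B and Ritt's theory give a complete classification.

\begin{ThmC}
Let $f_0$ and $f_1$ be primitive cubic polynomials of capture type. Then $\mathcal C(\lambda_{f_0})$ and $\mathcal C(\lambda_{f_1})$ are homeomorphic if and only if $f_1$ is affinely conjugate to $f_0$ or to its complex conjugate.
\end{ThmC}

This contrasts with \cite[Theorem~C]{W}. When the second critical point is a non-renormalizable Julia critical point, all the copies considered there are homeomorphic to $\M$. When it is captured, only symmetric copies are homeomorphic. Our proofs do not assume local connectivity of $\M$ or density of hyperbolicity. They do not cover the adjacent and bitransitive types, for which we cannot show that a homeomorphism preserves hyperbolic components.

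In \S\ref{sec:copies} we define capture copies and compare their topology with that of the model. Parabolic fibers are recognized in \S\ref{sec:fibers}, and the action of a homeomorphism on them is determined in \S\ref{sec:lam}. Theorem~B is proved in \S\ref{sec:implosion}, and Theorems~A and~C in \S\ref{sec:poly}.

\section{Straightening and capture copies}\label{sec:copies}

\subsection{Capture copies}
A quadratic-like map $R$ with connected filled Julia set $K(R)$ is hybrid equivalent to a unique $P_c$, and the hybrid conjugacy is unique on $K(R)$~\cite{DH2}.

\begin{definition}\label{def:copy}
Let $(f_x)_{x\in\Lambda}$ be a holomorphic family of rational maps over a complex manifold of dimension $k+1\ge2$. Let $X\subset\Lambda$ be compact. Suppose that for each $x\in X$ we are given a quadratic-like restriction $R_x$ of $f_x^m$ with connected Julia set, and points $v_1(x),\dots,v_k(x)\in K(R_x)$. Let $h_x$ be a hybrid conjugacy from $R_x$ to $P_{\pi(x)}$. We call $X$ a \emph{capture copy of period $m$} if the following hold.
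\begin{enumerate}
\item Near each point of $X$, after adjusting the domains, the $R_x$ extend to an analytic family of quadratic-like restrictions of $f_x^m$ over an open subset of $\Lambda$, and the $v_i$ extend holomorphically.
\item The straightening map $\chi(x)=(\pi(x),h_x(v_1(x)),\dots,h_x(v_k(x)))$ is a bijection from $X$ onto $\K_k$.
\end{enumerate}
\end{definition}

The model $\K_k\subset\C^{k+1}$ is a capture copy of period $1$ in the degree two family $f_{(c,z)}=P_c$. Conjugating all the maps by $z\mapsto\bar z$, and reversing the complex structure of $\Lambda$, turns a capture copy into another one, its \emph{complex conjugate}.

If $f_0\in\mathcal C_d$ is primitive and of simple capture type with period $m$, then $\mathcal C(\lambda_{f_0})\subset\mathcal P_d$ is a capture copy of period $m$ with $k=d-2$. Here $R_f$ is the renormalization around the first critical point, and the $v_i$ are the first entries of the other critical orbits into $K(R_f)$. Compactness and (2) are the theorems of \cite{IK,SW} quoted above. Property (1) holds because the renormalization is obtained by thickening a puzzle piece whose boundary persists under perturbation; see \cite{SW}.

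\subsection{The topology of a capture copy}
We write $[c,z]=\chi^{-1}(c,z)$, where $z=(z_1,\dots,z_k)$. For a parameter $c$ we put $X_c=\pi^{-1}(c)$, and for a component $W$ of $\inter\M$ we put $X_W=\pi^{-1}(W)$.

\begin{Lemma}\label{lem:DH}
The maps $h_x$ can be chosen uniformly quasiconformal on neighborhoods of definite size, so that they and their inverses are equicontinuous. If $x_n\to x$ in $X$, then $\pi(x_n)\to c=\pi(x)$, and a subsequence of $h_{x_n}$ converges uniformly near $K(R_x)$ to a quasiconformal conjugacy $h$ from $R_x$ to $P_c$.

The map $g=h_x\circ h^{-1}$ is the identity on $J_c$ and preserves each component of $\inter K_c$. It is the identity on $K_c$ if
\begin{equation}\label{eq:inner}
\text{each compact subset of $\inter K_c$ lies in $K_{\pi(x_n)}$ for all large $n$.}
\end{equation}
\end{Lemma}
\begin{proof}
The first paragraph is \cite[Chapter~II]{DH2}, since finitely many analytic families cover $X$. In the B\"ottcher coordinate, $g$ induces an orientation preserving circle homeomorphism that commutes with $z^2$, hence the identity. So $g$ is the identity on $J_c$ \cite[Chapter~I]{DH2}, and it preserves each bounded Fatou component. Under \eqref{eq:inner}, $h^{-1}$ is holomorphic on $\inter K_c$. Then $g(z)-z$ vanishes on $K_c$ by the maximum principle.
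\end{proof}

Since $X$ and $\K_k$ are compact, the lemma has the following consequences.
\begin{enumerate}
\item[(T1)] Suppose that $[c^n,z^n]\to[c,z]$ and $z^n\to\hat z$. Then for each $i$, either $\hat z_i=z_i\in J_c$, or $\hat z_i$ and $z_i$ lie in the same component of $\inter K_c$.
\item[(T2)] Suppose that $(c^n,z^n)\to(c,z)$ in $\K_k$. If all $z_i$ lie in $J_c$, or if each compact subset of $\inter K_c$ lies in $K_{c^n}$ for large $n$, then $[c^n,z^n]\to[c,z]$.
\item[(T3)] The restriction of $\chi$ to any $X_c$, or to any $X_W$, is a homeomorphism onto its image.
\end{enumerate}
For (T3), note that \eqref{eq:inner} holds within a fiber and within a hyperbolic component, and that $\inter K_c$ is empty in any other component of $\inter\M$.

\begin{Lemma}\label{lem:radial}
Let $c$ be the parameter at which a satellite hyperbolic component $W'$ is attached to a hyperbolic component $W$. Then $X_c\subset\overline{X_W}\cap\overline{X_{W'}}$.
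\end{Lemma}
\begin{proof}
Let $\omega\ne1$ be the multiplier of the parabolic cycle of $P_c$. Choose $c^n\to c$ so that the continuation of this cycle has multiplier $(1-1/n)\omega$, respectively $(1+1/n)\omega$. For large $n$ we have $c^n\in W$, respectively $c^n\in W'$. By McMullen's theorem on radial convergence~\cite{Mc2}, $J_{c^n}\to J_c$ in the Hausdorff topology. Each point of $\inter K_c$ has an iterate in the Fatou component containing $0$, and $0\in K_{c^n}$. Hence each compact subset of $\inter K_c$ lies in $K_{c^n}$ for large $n$. Now apply (T2).
\end{proof}

\section{Parabolic fibers}\label{sec:fibers}
In \S\S\ref{sec:fibers}--\ref{sec:implosion}, $\phi:X\to X'$ is a homeomorphism between capture copies. Both have the same $k$, since they have the same dimension. Objects attached to $X'$ carry a prime.

Let $W_0$ be the main hyperbolic component of $\M$, and let $W_1=\{|c+1|<1/4\}$ be the component of period two. Put
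\[c_\theta=-1+\tfrac14e^{2\pi i\theta}\qquad(\theta\in\R/\Z).\]
The $2$-cycle of $P_{c_\theta}$ has multiplier $e^{2\pi i\theta}$, and $c_0=-3/4$. Write $Z_W=\overline{X_W}$. This section proves the following.

\begin{Proposition}\label{prop:fibers}
After replacing $X'$ by its complex conjugate if necessary, $\phi(Z_{W_1})=Z'_{W_1}$, and $\phi(X_{c_r})=X'_{c_r}$ for every $r\in\Q/\Z$.
\end{Proposition}

A \emph{cell} is a component of the interior of $X$ in $\Lambda$. By invariance of domain, $\phi$ maps cells onto cells.

\begin{Lemma}\label{lem:cells}
The interior of $X$ consists of the points $[c,z]$ with $c$ hyperbolic and all $z_i\in\inter K_c$.
\end{Lemma}
\begin{proof}
Let $x$ be an interior point. The fibers of $\pi$ embed in $\C^k$, so $\pi$ is non-constant on some holomorphic disk in $X$ through $x$. In a one-dimensional analytic family of quadratic-like maps, straightening is constant or open \cite[Chapter~IV]{DH2}. Hence $\pi(x)\in\inter\M$. Over $\inter\M$, the claim follows from (T3) and invariance of domain.
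\end{proof}

Thus a cell is obtained by following a $k$-tuple of bounded Fatou components over a hyperbolic component $W$. The union of the cells over $W$ is dense in $Z_W$.

\begin{Lemma}\label{lem:main}
$\phi(Z_{W_0})=Z'_{W_0}$.
\end{Lemma}
\begin{proof}
The set $X_{W_0}$ is open in $X$ and homeomorphic to $W_0\times\overline{\mathbb D}^{\,k}$. It contains a single cell $\Omega$. So $S=\phi(X_{W_0}\setminus\Omega)$ is a connected manifold of dimension $2k+1$. It lies in the boundary of the cell $\phi(\Omega)$, and none of its points is a limit of points of other cells.

Suppose that $\phi(\Omega)$ lies over $W\ne W_0$. For $c\in W$, infinitely many bounded Fatou components of $P_c$ accumulate at each point of $J_c$. So a point over $W$ with some $z_i\in J_c$ is a limit of points of other cells, and $S$ has no point over $W$.

If $c\in\partial W$ is a Cremer parameter, then $K_c=J_c$. Repelling periodic points are dense in $J_c$ and persist. By (T2), every point of $X'_c$ is therefore a limit of points over $W$ with all $z_i$ in the Julia set. So $S$ has no point over $c$ either.

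Hence $\pi'(S)$ is a connected subset of the Jordan curve $\partial W$ that misses a dense set. It is a single point. This is impossible, because a fiber embeds in $\R^{2k}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fibers}]
Let $W$ be $W_0$ or $W_1$, and let $c_W(r)\in\partial W$ be the parameter of internal angle $r$. We use the limb decomposition \cite{DH1,Mi2,Sc}. The components of $\M\setminus\overline W$ are relatively open sets $L_W(r)$, indexed by $r\in\Q/\Z$, with $r\neq0$ if $W=W_0$. The closure of $L_W(r)$ is $L_W(r)\cup\{c_W(r)\}$. Exactly one hyperbolic component in $L_W(r)$ has $c_W(r)$ on its boundary.

The map $\pi$ is closed and has connected fibers, so $\pi^{-1}(L_W(r))$ is connected. It is open. By Lemma~\ref{lem:radial}, its boundary is the whole fiber over $c_W(r)$, and this fiber lies in $Z_W$. Therefore the sets $\pi^{-1}(L_W(r))$ are exactly the components of $X\setminus Z_W$ that contain a cell.

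Suppose that $\phi(Z_W)=Z'_W$. Then there is a bijection $r\mapsto r'$ such that $\phi$ maps $\pi^{-1}(L_W(r))$ onto $(\pi')^{-1}(L_W(r'))$, and maps the fiber over $c_W(r)$ onto the fiber over $c_W(r')$. If $r=p/q\neq0$ in lowest terms, the largest number of bounded Fatou components of $P_{c_W(r)}$ with a common boundary point is $q$. For the interior components of the fiber $(K_{c_W(r)})^k$, this number is $q^k$. So $r$ and $r'$ have the same denominator whenever both are non-zero.

By Lemma~\ref{lem:main}, this applies to $W_0$. It shows that $\phi$ preserves the fiber over $-3/4$ and the part over $L_{W_0}(1/2)$. The cells over $W_1$ are those cells in this part whose closures meet that fiber. Hence $\phi(Z_{W_1})=Z'_{W_1}$, and the previous paragraph applies to $W_1$, with $0'=0$.

Let $\beta(c)$ be the landing point of the ray of angle $0$. By (T2), the map
\[\theta\mapsto\pi'\bigl(\phi[c_\theta,\beta(c_\theta),\dots,\beta(c_\theta)]\bigr)\]
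is continuous. It sends $r$ to $c_{r'}$. The same holds for $\phi^{-1}$, so $r\mapsto r'$ extends to a homeomorphism of $\R/\Z$. It fixes $0$ and preserves each finite set $\frac1q\Z/\Z$. So it is $\theta\mapsto\theta$ or $\theta\mapsto-\theta$. In the second case we conjugate $X'$.
\end{proof}

From now on we assume the conclusion of Proposition~\ref{prop:fibers}.

\section{Leaves and laminations}\label{sec:lam}
Put $W^*=\overline{W_1}\setminus\{c_0\}$. For $c\in W^*$, the rays of angles $1/3$ and $2/3$ land at a repelling fixed point $\alpha(c)$, and $P_c^2$ has a quadratic-like restriction around $0$. Let $J^0_c$ be the Julia set of this restriction. For $\zeta\in K_c$ we abbreviate
\[\langle c,\zeta\rangle=[c,\zeta,\alpha(c),\dots,\alpha(c)].\]

\begin{Theorem}\label{thm:ident}
After renumbering the marked points of $X'$, there is an integer $\ell\ge0$ with the following property. If $r\in\Q/\Z$ is non-zero, $\zeta\in J^0_{c_r}$ and $\phi\langle c_r,\zeta\rangle=[c_r,z']$, then
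\[P_{c_r}^{\ell+4}(z_1')=P_{c_r}^4(\zeta).\]
\end{Theorem}

The proof comes at the end of the section, after three lemmas.

\subsection{Leaves}
Let $A$ be the set of iterated preimages of $\alpha(-1)$ under $P_{-1}$. Each $y\in A$ lies on the boundary of exactly two bounded Fatou components. These components are the vertices, and the points of $A$ are the edges, of a tree $T$ in which every vertex has infinite valence. The cells over $W_1$ are indexed by the vertices of $T^k$.

For $c\in W^*$, the critical orbit of $P_c$ does not hit $\alpha(c)$. So each $y\in A$ has a continuation $y(c)$ over $W^*$, and the two rays landing at it move continuously. Over $W_1$, the whole Julia set moves holomorphically, and we write $y(c)$ for this motion as well.

\begin{Lemma}\label{lem:tree}
After renumbering the marked points of $X'$, there is an automorphism $\tau$ of $T$ with the following property. For $y\in A^k$ and $c\in W^*$, we have $\phi[c,y(c)]=[c',y'(c')]$ for some $c'\in W^*$ and some $y'\in A^k$ with $y_1'=\tau(y_1)$.
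\end{Lemma}
\begin{proof}
Let $[c,z]$, with $c\in W^*$, lie in the closures of two cells over $W_1$ whose $i$-th indices $U,V$ differ. Let $e\in A$ be any edge on the path from $U$ to $V$. The ray pair at $e$ separates $U$ from $V$ throughout $W_1$. A bounded Fatou component of $P_c$ lies strictly on one side of this ray pair, so (T1) gives $z_i=e(c)$. In particular the path has only one edge.

Call a product of $k$ edges of $T$ a \emph{cube}. We have shown that if the closures of some cells over $W_1$ have a common point outside $X_{c_0}$, then their indices lie in a cube. For the $2^k$ cells of the cube $y\in A^k$, the set of such common points is, by (T2), exactly the leaf $\{[c,y(c)]\mid c\in W^*\}$.

By Proposition~\ref{prop:fibers}, $\phi$ therefore induces a bijection of the vertices of $T^k$ that permutes the cubes, and it maps the leaves accordingly. The edges of $T^k$ are the two-element intersections of cubes, so this bijection is a graph automorphism. Two edges at a vertex belong to the same factor if and only if they lie in no common square. Hence the automorphism is a product of automorphisms of $T$, up to a permutation of the factors.
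\end{proof}

\begin{Lemma}\label{lem:extend}
For each vertex $U$ of $T$, the map $\tau:A\cap\partial U\to A\cap\partial\tau(U)$ extends to a homeomorphism $\partial U\to\partial\tau(U)$.
\end{Lemma}
\begin{proof}
Fix $y\in\partial U$, and let $E=\{\langle c,y(c)\rangle\mid c\in W_1\}$. This set is connected and misses every $X_{c_r}$, while its closure meets every $X_{c_r}$. By Proposition~\ref{prop:fibers}, $\phi(E)\subset Z'_{W_1}$ has the same three properties. If $\phi(E)$ lay over $\partial W_1$, it would lie over a single $c_\theta$ with $\theta$ irrational, and so would its closure. Hence $\phi\langle c,y(c)\rangle\in X'_{W_1}$ for some $c\in W_1$.

Let $y_n\in A\cap\partial U$ tend to $y$. The points $\phi\langle c,y_n(c)\rangle$ converge in $X'_{W_1}$. By Lemma~\ref{lem:tree}, (T3) and the holomorphic motion over $W_1$, the sequence $\tau(y_n)$ converges. Since $A\cap\partial U$ is dense in $\partial U$, the map $\tau$ extends continuously. The same argument applies to $\tau^{-1}$.
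\end{proof}

\subsection{Rabbit laminations}
Let $Q_r$ be the quadratic polynomial with a fixed point $\alpha$ of multiplier $e^{2\pi ir}$. For $r=1/q$ with $q\ge3$, the points of the Julia set at which more than one ray lands are the iterated preimages of $\alpha$. Exactly $q$ rays land at each of them. We call the corresponding sets of angles the \emph{$q$-classes}.

\begin{Lemma}\label{lem:rabbit}
Let $\psi$ be a homeomorphism of $\R/\Z$ that maps each $q$-class onto a $q$-class, for every $q\ge3$. Then $\psi(t)=t$ or $\psi(t)=t+1/2$.
\end{Lemma}
\begin{proof}
The class of $\alpha$ is $C_q=\{2^i/(2^q-1)\mid 0\le i<q\}$. The class of the other preimage of $\alpha$ is $E_q=C_q+1/2$, which we regard as a subset of $\R$. The outermost rays of $E_q$ bound a closed sector that contains neither $\alpha$ nor a postcritical point. This sector has univalent pullbacks along all inverse branches. So the $q$-classes are $C_q$ and the sets $2^{-n}(E_q+j)$, with $n\ge0$ and $j\in\Z$.

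For $I=[a,b]$ put $S(I)=\{a\}\cup\{a+2^{-i}(b-a)\mid i\ge0\}$. As $q\to\infty$, we have $C_q\to S([0,\frac12])$ and $E_q\to S([\frac12,1])$. Consequently, the Hausdorff limits of $q$-classes as $q\to\infty$, other than single points, are exactly the sets $S(I)$ with $I$ in
\[\mathcal I=\{[0,\tfrac12]\}\cup\{2^{-n}[j+\tfrac12,j+1]\mid n\ge0,\ j\in\Z\}.\]
So for each $I\in\mathcal I$ there is $I'\in\mathcal I$ with $\psi(S(I))=S(I')$.

The set $S(I)$ has one accumulation point, the left endpoint of $I$. The only complementary arc of $S(I)$ ending at that point is the complement of $I$. Thus $\psi(I)=I'$, and $\psi$ preserves orientation.

The images of $[0,\frac12]$ and $[\frac12,1]$ belong to $\mathcal I$ and cover the circle, so they are these same two intervals. The half turn satisfies the hypothesis, so after composing with it we may assume that $\psi$ preserves both.

If $\psi(I)=I$ for some $I\in\mathcal I$, then $\psi$ fixes $S(I)$ pointwise. It then preserves each interval into which $S(I)$ cuts $I$. These intervals belong to $\mathcal I$ and are at most half as long as $I$. By induction, $\psi$ fixes a dense set.
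\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ident}]
Let $U_0$ be the Fatou component of $P_{-1}$ containing $0$. Parametrize $\partial U_0$ as $t\mapsto y_t$, with $P_{-1}^2(y_t)=y_{2t}$ and the positive orientation. The points of $A\cap\partial U_0$ are the $y_t$ with $t$ dyadic. Let $\ell\ge0$ be minimal with $P_{-1}^\ell(\tau(U_0))=U_0$. This iterate is a homeomorphism between the boundaries. By Lemma~\ref{lem:extend}, there is a circle homeomorphism $\psi$ such that
\[P_{-1}^\ell(\tau(y_t))=y_{\psi(t)}\qquad\text{for all dyadic }t.\]
This relation persists over $W^*$.

For $r\ne0$, the quadratic-like restriction of $P_{c_r}^2$ is hybrid equivalent to $Q_r$. Transporting the Carath\'eodory loop of $Q_r$ gives a continuous surjection $\gamma_r:\R/\Z\to J^0_{c_r}$. It satisfies $P_{c_r}^2(\gamma_r(t))=\gamma_r(2t)$, and $\gamma_r(t)=y_t(c_r)$ for dyadic $t$.

Let $\phi_r(\zeta)$ be the coordinate $z'_1$ of $\phi\langle c_r,\zeta\rangle=[c_r,z']$. It is continuous in $\zeta$ by (T3). By Lemma~\ref{lem:tree},
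\begin{equation}\label{eq:psi}
P_{c_r}^\ell\bigl(\phi_r(\gamma_r(t))\bigr)=\gamma_r(\psi(t))
\end{equation}
for dyadic $t$, and hence for all $t$.

So $\gamma_r(s)=\gamma_r(t)$ implies $\gamma_r(\psi(s))=\gamma_r(\psi(t))$. Taking $r=1/q$, we see that $\psi$ maps each $q$-class into, and therefore onto, a $q$-class. By Lemma~\ref{lem:rabbit}, $2\psi(t)=2t$. Applying $P_{c_r}^4$ to \eqref{eq:psi} gives the theorem.
\end{proof}

\section{Parabolic implosion}\label{sec:implosion}
We use three known results. The first is the theorem of Douady and Lavaurs~\cite{D,La}, for the multiplier $-1$; see \cite[\S7 and Appendix]{Sh}.

\begin{Theorem}\label{thm:lavaurs}
Let $F$ be a holomorphic map with a fixed point $a$ of multiplier $-1$, at which $F^2$ has two attracting petals. Let $\Phi$ be a Fatou coordinate for $F^2$ on the immediate basin of one of them. Then there is a univalent map $\Psi$ from a left half-plane onto the next repelling petal in the counterclockwise order, with $\Psi(w+1)=F^2(\Psi(w))$ and the following property.

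Suppose that $F_n\to F$ locally uniformly, and that $F_n$ has a fixed point $a_n\to a$ with multiplier $-e^{2\pi i\epsilon_n}$, where $\epsilon_n>0$ tends to $0$. If $N_n\in\mathbb N$ and $N_n-1/(4\epsilon_n)\to\sigma\in\R$, then
\[F_n^{2N_n}\to\Psi(\Phi+\sigma)\]
locally uniformly where the right side is defined. In a holomorphic family of such maps $F$, with $\Phi$ vanishing at a holomorphically moving point, $\Phi$ and $\Psi$ depend holomorphically on the parameter.
\end{Theorem}

The second is a case of the rigidity theorem of Sullivan, Prado and Przytycki--Urba\'nski~\cite{Pr,PU}, in the form used in~\cite{In2}.

\begin{Theorem}\label{thm:SPPU}
Let two quadratic-like maps with a parabolic cycle be hybrid equivalent. If corresponding repelling cycles have multipliers of equal modulus, then the maps are conformally conjugate near their filled Julia sets.
\end{Theorem}

The third is Inou's extension theorem~\cite[Theorem~1]{In1}.

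\begin{Theorem}\label{thm:inou}
Suppose that rational maps $F_1,F_2$ have conformally conjugate polynomial-like restrictions of degree at least two. Then there are non-constant rational maps $H,\varphi_1,\varphi_2$ with $F_i\circ\varphi_i=\varphi_i\circ H$. In particular $\deg F_1=\deg F_2$. If $F_1$ and $F_2$ are polynomials, then $H,\varphi_1,\varphi_2$ can be taken to be polynomials.
\end{Theorem}

\subsection{The fiber over $-5/4$}
Put $c_*=c_{1/2}=-5/4$, $P=P_{c_*}$, $G=P^4$ and $J^0=J^0_{c_*}$. Let $B$ be the Fatou component of $P$ containing $0$. Under $G$ it is attracted to a point $a\in J^0$, which is fixed by $P^2$ with multiplier $-1$. Let $\Phi$ and $\Psi$ be given by Theorem~\ref{thm:lavaurs} for the quadratic-like restriction of $P^2$, with $\Phi$ defined on $B$ and $\Phi(0)=0$.

For $x\in X_{c_*}$, the function $\Phi_x=\Phi\circ h_x$ is the Fatou coordinate of $R_x^4$ on $h_x^{-1}(B)$ that vanishes at the critical point. Let $\Psi_x$ be the corresponding map from Theorem~\ref{thm:lavaurs}. Define
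\[\widetilde J=\{w\in\C\mid\Psi(w-j)\in J^0\text{ for all large }j\in\mathbb N\},\]
\[\eta_x(w)=\Psi_x^{-1}\bigl(h_x^{-1}(\Psi(w-j))\bigr)+j\qquad(w\in\widetilde J,\ j\text{ large}).\]
Thus $\eta_x$ is the conjugacy of small Julia sets, read in repelling Fatou coordinates. It is injective and commutes with translation by $1$. It is jointly continuous in $(x,w)$ by Lemma~\ref{lem:DH}. Since $X_{c_*}$ and $\widetilde J/\Z$ are compact, there is a constant $M$ with
\begin{equation}\label{eq:bound}
|\eta_x(w)-w|\le M\qquad(x\in X_{c_*},\ w\in\widetilde J).
\end{equation}

Fix a disk $D$ about $a$ on which $G$ is injective. Choose an attracting petal in $B\cap D$ that $\Phi$ maps conformally onto a right half-plane, and let $u\mapsto\zeta(u)$ be the inverse map. Put
\[x(u)=\langle c_*,\zeta(u)\rangle,\qquad x_*=\langle c_*,a\rangle,\qquad x_*'=\phi(x_*).\]
Then $\zeta(u)\to a$ and $x(u)\to x_*$ as $\re u\to+\infty$.

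\begin{Lemma}\label{lem:injective}
There is a constant $C$ such that for every $w\in\widetilde J$, the function $u\mapsto\eta_{x(u)}(w)-u$ is injective on $\{\re u>C\}$.
\end{Lemma}
\begin{proof}
We first show that the continuous map $z\mapsto[c_*,z]$ is holomorphic on $(\inter K_{c_*})^k$. Locally it takes values in the analytic set $\Gamma\subset\Lambda$ on which the continuation of the parabolic $2$-cycle of $R_x$ has multiplier $-1$. By Lemma~\ref{lem:radial} this multiplier is not constant, so $\Gamma$ has pure dimension $k$.

Near a given $z$, choose $n_i$ with $P^{n_i}(z_i)\in B$. The map $\Theta(x)=\bigl(\Phi_x(R_x^{n_i}(v_i(x)))\bigr)_i$ is holomorphic on $\Gamma$ near $[c_*,z]$. Moreover $\Theta[c_*,z]=\bigl(\Phi(P^{n_i}(z_i))\bigr)_i$ is a locally finite holomorphic map of $z$. Consider the points of $\Gamma$ at which $\Gamma$ is singular or $\Theta$ is not locally biholomorphic. Their image under $\Theta$ lies in a countable union of complex submanifolds of dimension less than $k$. Hence $z\mapsto[c_*,z]$ is holomorphic outside a closed set of Hausdorff dimension at most $2k-2$. Such a set is removable for continuous maps.

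Since $\inter K_{c_*}$ is dense in $K_{c_*}$, the map $u\mapsto x(u)$ is a locally uniform limit of holomorphic maps, and so it is holomorphic. If $\xi\in J^0$ is a repelling periodic point, then $h_{x(u)}^{-1}(\xi)$ is a continuously varying repelling periodic point, so it is holomorphic in $u$. By density, the same holds for all $\xi\in J^0$. Therefore $\eta_{x(u)}(w)$ is holomorphic in $u$. By \eqref{eq:bound} and Cauchy's estimate, its derivative has modulus less than $1/2$ on a half-plane independent of $w$.
\end{proof}

Given $\sigma\in\R$, choose rational $\epsilon_n>0$ with $n-1/(4\epsilon_n)\to\sigma$, and put $b_n=c_{1/2+\epsilon_n}$. We call $(b_n)$ a \emph{sequence of phase $\sigma$}. Theorem~\ref{thm:ident} applies to the fiber over each $b_n$. The next lemma holds for both $X$ and $X'$.

\begin{Lemma}\label{lem:transit}
Let $(b_n)$ have phase $\sigma$, and let $x_n\in X_{b_n}$ converge to $x$. Let $\xi_n\in K(R_{x_n})$ converge to $\xi$, and suppose that $h_{x_n}(\xi_n)\to\zeta\in B$. If $w=\Phi(\zeta)+\sigma$ belongs to $\widetilde J$, then $\xi\in h_x^{-1}(B)$ and
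\[\Phi_x(\xi)+\sigma=\eta_x(w).\]
\end{Lemma}
\begin{proof}
Pass to a subsequence with $h_{x_n}\to h$, as in Lemma~\ref{lem:DH}. Then $h(\xi)=\zeta$, so $\xi\in h^{-1}(B)=h_x^{-1}(B)$. Hybrid conjugacies preserve indifferent multipliers. So Theorem~\ref{thm:lavaurs} applies to both $R_{x_n}^2$ and $P_{b_n}^2$, with $N_n=n-j$ for any large $j$. Passing to the limit in
\[h_{x_n}\bigl(R_{x_n}^{4(n-j)}(\xi_n)\bigr)=P_{b_n}^{4(n-j)}\bigl(h_{x_n}(\xi_n)\bigr)\]
gives $h\bigl(\Psi_x(\Phi_x(\xi)+\sigma-j)\bigr)=\Psi(w-j)$. The right side lies in the Julia set, where $h^{-1}=h_x^{-1}$.
\end{proof}

\subsection{Horizontal chords}
We now combine the last two lemmas with Theorem~\ref{thm:ident}.

\begin{Lemma}\label{lem:chord}
Let $\re u$ be sufficiently large, and put $x=x(u)$ and $x'=\phi(x)$. If $w_1,w_2\in\widetilde J$ and both $\eta_x(w_1)-u$ and $\eta_x(w_2)-u$ are real, then
\[\eta'_{x'}(w_1)-\eta'_{x'}(w_2)=\eta_x(w_1)-\eta_x(w_2).\]
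\end{Lemma}
\begin{proof}
Let $w$ be $w_1$ or $w_2$. Put $\sigma=\eta_x(w)-u$, and let $(b_n)$ have phase $\sigma$. By \eqref{eq:bound}, $|w-\sigma-u|\le M$, so $\zeta=\zeta(w-\sigma)$ is defined.

For a large $j$, the iterates $P_{b_n}^{4(n-j)}$ converge near $\zeta$ to a univalent map that sends $\zeta$ to $\Psi(w-j)\in J^0$. Repelling periodic points are dense in $J^0$ and persist. By Hurwitz's theorem there are points $\zeta_n\in J^0_{b_n}$ with $\zeta_n\to\zeta$. Put $x_n=\langle b_n,\zeta_n\rangle$.

\medskip\noindent
{\bf Step 1.} \emph{The sequence $x_n$ converges to $x$.}

Pass to a subsequence with $x_n\to\hat x$ and $h_{x_n}\to h$. Put $g=h_{\hat x}\circ h^{-1}$. Since $g$ is the identity on the Julia set, $\hat x=\langle c_*,g(\zeta)\rangle$. Let $\hat u=\Phi(g(\zeta))=\Phi_{\hat x}(v_1(\hat x))$. Lemma~\ref{lem:transit}, with $\xi_n=v_1(x_n)$, gives
\begin{equation}\label{eq:hat}
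\eta_{\hat x}(w)-\hat u=\sigma=\eta_x(w)-u.
\end{equation}
In particular $|\hat u-u|\le2M$.

The maps $g$ that can occur are equicontinuous, fix $a$ and commute with $G$. If $\re u$ is large, the whole $G$-orbit of $\zeta$ is close to $a$, and so the $G$-orbit of $g(\zeta)$ stays in $D$. The points $g(\zeta)$ and $\zeta(\hat u)$ lie in $B$ and have the same value of $\Phi$, so their orbits eventually merge. Both orbits stay in $D$, where $G$ is injective. Hence $g(\zeta)=\zeta(\hat u)$, that is, $\hat x=x(\hat u)$. Now \eqref{eq:hat} and Lemma~\ref{lem:injective} give $\hat u=u$.

\medskip\noindent
{\bf Step 2.} \emph{The number $\eta'_{x'}(w)-\eta_x(w)$ does not depend on $w$.}

By Step~1, the points $x_n'=\phi(x_n)\in X'_{b_n}$ converge to $x'$. The points $\xi_n=(R'_{x_n'})^{\ell+4}(v_1'(x_n'))$ converge to $\xi=(R'_{x'})^{\ell+4}(v_1'(x'))$, which does not depend on $w$. By Theorem~\ref{thm:ident},
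\[h'_{x_n'}(\xi_n)=P_{b_n}^4(\zeta_n)\longrightarrow G(\zeta).\]
Since $\Phi(G(\zeta))+\sigma=w+1$, Lemma~\ref{lem:transit} for $X'$ gives $\Phi'_{x'}(\xi)+\sigma=\eta'_{x'}(w)+1$. Therefore
\[\eta'_{x'}(w)-\eta_x(w)=\Phi'_{x'}(\xi)-1-u.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~B]
Write $h,\eta$ for $h_{x_*},\eta_{x_*}$, and $h',\eta'$ for $h'_{x_*'},\eta'_{x_*'}$. Let $p\in J^0$ be a repelling periodic point, with $G^s(p)=p$. Let $\rho$ and $\rho'$ be the multipliers of $R_{x_*}^{4s}$ at $h^{-1}(p)$ and of $(R'_{x'_*})^{4s}$ at $(h')^{-1}(p)$. We claim that $|\rho|=|\rho'|$.

Let $\iota$ be the inverse branch of $G^s$ that fixes $p$. Choose $w_0\in\widetilde J$ in the domain of $\Psi$, and an integer $n_0$, such that $G^{n_0}(\Psi(w_0))=p$. There is no critical point in $J^0$, so $G^{n_0}\circ\Psi$ has an inverse branch $\kappa$ sending $p$ to $w_0$. Let $V$ be a bounded Fatou component of $P$ with $\partial V\subset J^0$, chosen very close to $p$. Then $\kappa_j=\kappa\circ\iota^j$ maps the Jordan curve $\partial V$ into $\widetilde J$ for every $j\ge0$.

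On $\partial V$, the map $\eta\circ\kappa_j$ is $h^{-1}$ followed by the corresponding holomorphic inverse branch for $R_{x_*}$. The same holds with primes. By linearization at the two repelling points, for $\xi_1,\xi_2\in\partial V$,
\begin{equation}\label{eq:scale}
\begin{aligned}
|\eta(\kappa_j\xi_1)-\eta(\kappa_j\xi_2)|&\asymp|\rho|^{-j}\,|h^{-1}(\xi_1)-h^{-1}(\xi_2)|,\\
|\eta'(\kappa_j\xi_1)-\eta'(\kappa_j\xi_2)|&\asymp|\rho'|^{-j}\,|(h')^{-1}(\xi_1)-(h')^{-1}(\xi_2)|,
\end{aligned}
\end{equation}
with constants independent of $j$. Also, the Jordan curve $\eta(\kappa_j(\partial V))$ surrounds a disk of radius comparable to $|\rho|^{-j}$. Let $o_j$ be the center of this disk.

Fix $j$, and take $u=o_j+N$ with $N$ a large integer. Since $x(u)\to x_*$ as $N\to\infty$, the curve $\eta_{x(u)}(\kappa_j(\partial V))$ also surrounds $o_j$. So it meets both horizontal half-lines that start at $o_j$. Lemma~\ref{lem:chord} applies to two such intersection points.

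Let $N\to\infty$ along a subsequence. We obtain $\xi_1,\xi_2\in\partial V$ such that $\eta(\kappa_j\xi_1)$ and $\eta(\kappa_j\xi_2)$ lie on opposite half-lines from $o_j$, and
\[\eta'(\kappa_j\xi_1)-\eta'(\kappa_j\xi_2)=\eta(\kappa_j\xi_1)-\eta(\kappa_j\xi_2).\]
The right side has modulus comparable to $|\rho|^{-j}$. By the first line of \eqref{eq:scale}, $|\xi_1-\xi_2|$ is bounded below independently of $j$. By the second line, the left side then has modulus comparable to $|\rho'|^{-j}$. As $j$ is arbitrary, $|\rho|=|\rho'|$.

The quadratic-like restrictions of $R_{x_*}^2$ and $(R'_{x_*'})^2$ with Julia sets $h^{-1}(J^0)$ and $(h')^{-1}(J^0)$ are hybrid equivalent and have a parabolic fixed point. By the claim and Theorem~\ref{thm:SPPU}, they are conformally conjugate. Theorem~\ref{thm:inou} gives $d^{2m}=(d')^{2m'}$.
\end{proof}

\section{Small copies in the polynomial connectedness locus}\label{sec:poly}

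\begin{proof}[Proof of Theorem~A]
The invariant of Theorem~B equals $2$ for $\K_{d-2}$, and it equals $d^m$ for a copy of period $m$ in $\mathcal C_d$. This proves the first two assertions. It remains to produce infinitely many periods.

Let $T_d$ be the Chebyshev polynomial, so that $T_d(t_j)=(-1)^j$ for $t_j=\cos(j\pi/d)$. Let $L$ be the affine map with $L(1)=t_2$ and $L(-1)=t_0$. The critical points $t_1,\dots,t_{d-1}$ of $L\circ T_d$ are simple. Each of them maps either to the fixed critical point $t_2$, or to the non-critical point $t_0$ and then to $t_2$. So $L\circ T_d$ is affinely conjugate to some $f_0\in\mathcal C_d$ of simple capture type with period $1$.

For a hyperbolic polynomial, two bounded Fatou components with a common boundary point have distinct images, since that point is not critical. Hence such a polynomial is primitive if its periodic bounded components have disjoint closures. This shows that $f_0$ is primitive. It also shows that, for each primitive center $c\in\M$ of period $n$, the polynomial $[c,0,\dots,0]\in\mathcal C(\lambda_{f_0})$ is primitive. That polynomial is of simple capture type with period $n$, and $n$ can be arbitrarily large.
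\end{proof}

For Theorem~C we need two facts about polynomials; see \cite{E}, \cite[Appendix]{In1} and \cite{Pa}.
\begin{enumerate}
\item[(R1)] If $A_1\circ B_1=A_2\circ B_2$ and $\deg A_1$ divides $\deg A_2$, then $A_2=A_1\circ S$ and $B_1=S\circ B_2$ for some polynomial $S$.
\item[(R2)] Suppose that $F\circ\varphi=\varphi\circ H$, where $\deg F$ and $n=\deg\varphi$ are coprime and at least two. Then $F$ is affinely conjugate to a Chebyshev polynomial up to sign, or to $z^sS(z)^n$ for some $s\ge1$ and some polynomial $S$.
\end{enumerate}

\begin{Lemma}\label{lem:ritt}
Let $f$ be a cubic polynomial with one critical point $\omega_0$ of infinite orbit, and one critical point $\omega_1$ that lands on a cycle of period at least two. Let $N\ge2$.
\begin{enumerate}
\item If $f^N\circ\varphi=\varphi\circ H$ for non-constant polynomials $\varphi$ and $H$, then $H$ is affinely conjugate to $f^N$.
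\item If $g$ is a cubic polynomial with $g^N=f^N$, then $g=f$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) If $3$ divides $\deg\varphi$, then (R1) gives $\varphi=f\circ\varphi_1$ and $f^{N-1}\circ\varphi=\varphi_1\circ H$. Hence $f^N\circ\varphi_1=\varphi_1\circ H$. So we may assume that $\deg\varphi$ is prime to $3$, and we have to show that it equals $1$.

Otherwise (R2) applies to $f^N$. The Chebyshev case is excluded by the infinite orbit of $\omega_0$. In the other case, some periodic point $b$ has at most one non-critical preimage under $f^N$. Among $b$ and its iterated preimages, only $f(\omega_1)$ can be a critical value of $f$. That point has one non-critical preimage under $f$, and every other one has three. Since $f(\omega_1)$ is not fixed and $N\ge2$, the point $b$ has at least three non-critical preimages under $f^N$. This is a contradiction.

(2) Normalize $f(z)=z^3+Az+B$, where $A\neq0$. By (R1), $g=S\circ f$ with $S$ affine. The maps $f$ and $g$ have the same filled Julia set, so $S$ preserves it. Then $S$ is a rotation in the B\"ottcher coordinate, which gives $S(z)=\nu z$ and $f(\nu z)=\nu^3f(z)$. Hence $\nu=1$, or $\nu=-1$ and $f$ is odd. But the two critical orbits of an odd cubic are both finite or both infinite.
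\end{proof}

\begin{proof}[Proof of Theorem~C]
Complex conjugation and conjugation by $z\mapsto-z$ are homeomorphisms of $\mathcal P_3$ that carry $\mathcal C(\lambda_{f_0})$ onto the copy of the image of $f_0$. This gives the ``if'' part.

Conversely, suppose that the two copies are homeomorphic. By Theorem~A they have the same period $m$. Conjugate $f_1$ if Theorem~B requires it. Let $f\in\mathcal C(\lambda_{f_0})$ and $g\in\mathcal C(\lambda_{f_1})$ be the maps $x_*$ and $x_*'$ of \S\ref{sec:implosion}.

In each of these maps, one critical orbit is infinite and converges to a parabolic cycle of period at least two. The other critical orbit lands on that cycle. For $f$ this is the definition of $x_*$, and for $g$ it follows from Theorem~\ref{thm:ident}. By Theorem~B, Theorem~\ref{thm:inou} and Lemma~\ref{lem:ritt}(1), the iterates $f^{2m}$ and $g^{2m}$ are affinely conjugate. By Lemma~\ref{lem:ritt}(2), so are $f$ and $g$. After replacing $f_1(z)$ by $-f_1(-z)$ if necessary, we have
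\[f\in\mathcal C(\lambda_{f_0})\cap\mathcal C(\lambda_{f_1}).\]
It remains to deduce that $f_0=f_1$.

The two renormalizations of $f$ are quadratic-like restrictions of $f^m$ around the same critical point. So they have the same filled Julia set $K^0$ \cite[Theorem~5.11]{Mc1}. In a primitive copy, distinct small filled Julia sets are disjoint. Hence the small filled Julia set $K^1$ containing the other critical point is also the same for both copies: it is the component containing that point of the preimage of $K^0$ under the first entry.

Let $U^0,U^1$ be the corresponding Fatou components of $f_0$. Let $\Theta^i$ be the set of angles of the rays of $f_0$ that land on $\partial U^i$. By definition \cite{IK}, $K^i$ is the part of the filled Julia set of $f$ that lies in all the closed sectors bounded by ray pairs of $\lambda_{f_0}$ on the side of $U^i$. The Julia set of $f$ is locally connected, since $f$ is geometrically finite. So every ray of $f$ with angle in $\Theta^i$ lands on $K^i$.

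Any other angle lies in a complementary arc of $\Theta^i$, whose endpoints form a ray pair of $\lambda_{f_0}$. The ray of $f$ with that angle can land on $K^i$ only at the landing point of the pair. Thus the set of angles of the rays of $f$ landing on $K^i$ differs from $\Theta^i$ by a countable set, and the two sets have the same perfect kernel. The same is true for $f_1$.

The perfect kernel of $\Theta^i$ consists of the angles of the supporting rays of $U^i$. The left and right supporting rays are distinguished by the side from which the kernel accumulates on them. So $f_0$ and $f_1$ have the same left supporting rays at both critical components, and they admit a common critical portrait. A monic centered postcritically finite polynomial is determined by its critical portrait~\cite{Po}. Therefore $f_0=f_1$.
\end{proof}

\end{document}
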